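# Exact Solution of a Lattice $O(3)$ Nonlinear Sigma Model with Theta Term and the Exponents of Non-Abelian Bosonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional $O(3)$ nonlinear sigma model at $\theta=\pi$ is expected to flow to the $SU(2)_1$ Wess-Zumino-Witten model, the non-Abelian sector of two free Dirac fermions. A functional renormalization group study of this duality found the critical exponent $1.8$, against the predicted $3/2$. We construct a lattice $O(3)$ model with unit spins, a non-negative local measure and an integer topological charge, and reduce it exactly to the Baxter-Wu model. This gives its free energy in closed form at every $\theta$ and in every uniform magnetic field. Spin correlations decay exponentially for $\theta\neq\pi$. At $\theta=\pi$ the model is critical, the exponent is exactly $3/2$ and the anomalous dimension is exactly $1$, with no logarithmic corrections. The $SO(4)$ symmetry of the singular free energy, which the duality requires, follows from an identity valid in finite volume.

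## 1 Introduction

Dualities are among the few sources of quantitative information on strongly coupled quantum field theories. They are also hard to test, since one side is usually beyond analytic control.

Non-Abelian bosonization [1] identifies two massless Dirac fermions in two dimensions with the $SU(2)_1$ Wess-Zumino-Witten (WZW) model and a compact boson. The same WZW model is believed to govern the infrared limit of the $O(3)$ nonlinear sigma model at $\theta=\pi$ [2–5]. Support comes from spin chains, from a conjectured massless S-matrix [6], and from simulations [7–9]. However, different exponents have also been reported [10], and the mechanism of the flow is still discussed [11].

Haruna, Shimizu and Yamada [12] examined the duality with the functional renormalization group (FRG). They enlarged the target space to $\mathbb R^3$ and kept five couplings. They found a fixed point with relevant exponents $1.8$ and $0.092$ and anomalous dimension $\eta=0.045$, and conjectured that the first exponent tends to $3/2$ as the truncation is improved. Their ansatz keeps neither the constraint on the field nor the $2\pi$-periodicity in $\theta$.

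Exact lattice transformations offer another route. The simplest strong-coupling limit has a first-order transition at $\theta=\pi$ [13]. Affleck [14] related a lattice version of the $\theta=\pi$ theory to solid-on-solid models, and the connection with loop gases was developed in Refs. [15, 16]. Our closest predecessor is the honeycomb lattice gauge theory described by Nahum [16]. It has a loop expansion at $\theta=\pi$, but its link weight is non-negative only for edge fugacity up to $1/4$, well below the critical value $1/\sqrt2$ [17]. Exponents have recently been proved for the related $q=4$ random-cluster model [18]. We know of no earlier $O(3)$ model of the form "probability measure times $e^{i\theta Q}$" that is solved at all $\theta$ and has the WZW exponents.

Our aim is to provide one. We obtain:

- the free energy at all $\theta$ and all uniform magnetic fields, Eqs. (17) and (18);
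- the exponent $3/2$ and the $SO(4)$ symmetry of the singular part, Eq. (21), and the critical effective potential, Eq. (23);
- exponential decay of spin correlations for $\theta\ne\pi$, Eq. (24);
- the scaling dimension $1/2$ for both the spin and the topological density at $\theta=\pi$, Eqs. (25) and (26).

We use two published results without reproving them: the Bethe-ansatz free energy of Baxter and Wu [19], and the theorems of Duminil-Copin, Glazman, Peled and Spinka on the loop $O(2)$ model [20]. Both are stated where they are needed.

Section 2 recalls what the duality predicts, and Section 3 defines the model. Section 4 solves it and extracts the scaling dimensions. Section 5 compares the outcome with the FRG and lists what remains open. The appendices treat the topological charge and give a series check.

## 2 Brief review of the predictions of the duality

The continuum model has a field $\boldsymbol\phi\in S^2$ and the weight $e^{-S_{\rm kin}+i\theta Q}$, where

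$$
Q=\int d^2x\,q(x),\qquad q=\frac1{8\pi}\varepsilon_{\mu\nu}\,\boldsymbol\phi\cdot(\partial_\mu\boldsymbol\phi\times\partial_\nu\boldsymbol\phi). \tag{1}
$$

The WZW field $g$ has dimension $1/2$ and is a vector of $SO(4)$. Multiplied by a vertex operator of the compact boson, also of dimension $1/2$, it gives the fermion bilinears. The proposed dictionary [3, 4] is

$$
\phi^i\sim i\,{\rm tr}(\sigma^i g),\qquad iq\sim{\rm tr}\,g . \tag{2}
$$

Thus $\boldsymbol\phi$ should have $\eta=1$, and both $\theta-\pi$ and a magnetic field $\mathbf J$ should have the critical exponent $\vartheta=2-\frac12=\frac32$. The singular part of the free energy is homogeneous of degree $2/\vartheta$ in these couplings. By $SO(4)$ symmetry it should take the form

$$
W_{\rm sing}\propto (J_0^2+\mathbf J^2)^{2/3},\qquad J_0\propto\theta-\pi . \tag{3}
$$

In a generic regularization, a marginally irrelevant current-current interaction adds logarithmic corrections [4]. We will not assume any of these predictions.

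## 3 Lattice setup for $O(3)$ nonlinear sigma model with theta term

We keep the two features given up in Ref. [12]: (i) the target space is $S^2$, and (ii) $\theta$ multiplies an integer.

Take a triangular lattice with sublattices $A$, $B$, $C$. We place it on a torus on which each sublattice is an $L\times L$ rhombus, with $L\ge4$ and $N=L^2$. The sites of $B\cup C$ form a honeycomb lattice, whose hexagons are labelled by $a\in A$. Each honeycomb site carries a unit vector $\boldsymbol\phi=z^\dagger\boldsymbol\sigma z$, where $z\in\mathbb C^2$ and $z^\dagger z=1$.

For (i), we let the spins $\boldsymbol\phi_x$, $x\in B$, be independent and uniform on $S^2$. The spins on $C$ interpolate between them. Almost surely, the three neighbours of $c\in C$ carry distinct spins, which lie on a unique circle of $S^2$. We take $\boldsymbol\phi_c$ to be one of the two poles of this circle, with probability

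$$
\tfrac12(1+\boldsymbol\phi_c\cdot\boldsymbol\phi_x)=|z_c^\dagger z_x|^2 . \tag{4}
$$

This number is the same for the three neighbours $x$ of $c$, and the two probabilities add up to one.

For (ii), we use the geometric phase of Berg and Lüscher [21],

$$
U_a=\prod_{(u\to v)\in\partial a}\frac{z_u^\dagger z_v}{|z_u^\dagger z_v|}, \tag{5}
$$

where $\partial a$ is oriented counterclockwise. The charge $q_a\in\mathbb R$ of a hexagon satisfies $e^{2\pi iq_a}=U_a$, which fixes it up to an integer. As in Villain formulations [22], we sum over this integer, giving $q_a$ the weight

$$
f(q)=\frac{8\cos^2\pi q}{\pi^2(1-4q^2)^2}\ \ge0 . \tag{6}
$$

The total charge $Q=\sum_aq_a$ is an integer because $\prod_aU_a=1$. It is the degree of a continuous interpolation of the spins; see Appendix A.

The function $f$ is the square of the Fourier transform of $\sqrt2\cos(\pi v)\,1_{|v|\le1/2}$. Hence $\hat f(v)=\int f(q)e^{2\pi ivq}dq$ is the convolution of that function with itself. It vanishes for $|v|\ge1$, and

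$$
\hat f(v)=(1-|v|)\cos\pi v+\pi^{-1}\sin\pi|v|>0\qquad(|v|<1).
$$

For $0\le\theta\le2\pi$, Poisson summation therefore leaves two terms:

$$
\sum_{q:\ e^{2\pi iq}=U}f(q)e^{i\theta q}=\sum_{k\in\mathbb Z}\hat f\Big(\frac\theta{2\pi}-k\Big)U^k=w\Big(\frac{1-\varepsilon}2+\frac{1+\varepsilon}2\,U\Big), \tag{7}
$$

where

$$
w(\theta)=\Big(1-\frac\theta\pi\Big)\cos\frac\theta2+\frac2\pi\sin\frac\theta2,\qquad \varepsilon(\theta)=-\frac{\cos(\theta/2)}{w(\theta)} . \tag{8}
$$

We have $|\varepsilon|<1$ for $0<\theta<2\pi$, and $\varepsilon$ vanishes only at $\theta=\pi$. At that point $w=2/\pi$, $w'=0$ and $\varepsilon'=\pi/4$.

At $\theta=0$ the sum (7) equals one. The above rules thus define a local, $O(3)$-invariant probability measure, whose expectation we write as $\mathbb E$. We study

$$
Z=\mathbb E\exp\Big(i\sum_{a\in A}\theta_aq_a+\sum_{x\in B}\mathbf J_x\cdot\boldsymbol\phi_x\Big). \tag{9}
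$$

For constant $\theta_a=\theta$ the first term is $i\theta Q$, so $Z$ is $2\pi$-periodic. It suffices to take $\theta_a\in[0,2\pi]$.

The choice (6) is one of many. Any even, sufficiently decaying probability density whose Fourier transform is supported in $[-1,1]$ and positive inside changes only the functions $w$ and $\varepsilon$. At $\theta=\pi$ the integer sum can even be dropped. If we take $|q_a|\le1/2$ with weight $\cos\pi q_a$, then $e^{i\pi q_a}\cos\pi q_a=(1+U_a)/2$, and the spin correlations are the same as ours.

## 4 Exact solution, critical point and scaling dimensions

### 4.1 Loop representation

We first sum over the charges. Let $s_a=-1$ or $+1$ according to whether the first or second term of Eq. (7) is chosen in hexagon $a$. In $\prod_{s_a=+}U_a$, the edges between two plus hexagons cancel. What remains is the product of link phases along the domain walls of $s$, oriented with the plus side on the left. These walls are disjoint simple loops. At $\theta=\pi$, this step is the plaquette expansion of Ref. [16].

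Next we sum over $\boldsymbol\phi_c$. If no wall visits $c$, the result is one. If a wall runs along $x\to c\to y$, the probability (4) cancels the denominators of the two link phases:

$$
\sum_{\boldsymbol\phi_c}|z_c^\dagger z_x|^2\,\frac{(z_x^\dagger z_c)(z_c^\dagger z_y)}{|z_x^\dagger z_c|\,|z_c^\dagger z_y|}=z_x^\dagger\Big(\sum_{\boldsymbol\phi_c}z_cz_c^\dagger\Big)z_y=z_x^\dagger z_y . \tag{10}
$$

The last equality holds because the spinors of antipodal points form an orthonormal basis.

A loop $\ell$ now carries the trace of the ordered product of the projectors $z_xz_x^\dagger=(1+\boldsymbol\phi_x\cdot\boldsymbol\sigma)/2$ over its $B$ sites. Each spin occurs at most once. With $J=|\mathbf J|$, its integral is

$$
\int\frac{d\boldsymbol\phi}{4\pi}\,e^{\mathbf J\cdot\boldsymbol\phi}\,\frac{1+\boldsymbol\phi\cdot\boldsymbol\sigma}2=\frac{\sinh J}J\,\frac{1+\mathbf b\cdot\boldsymbol\sigma}2,\qquad \mathbf b=\Big(\coth J-\frac1J\Big)\frac{\mathbf J}J .
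$$

We obtain

$$
Z=Y\prod_aw(\theta_a)\prod_x\frac{\sinh J_x}{J_x},\qquad
Y=\sum_s\prod_a\frac{1+\varepsilon_as_a}2\prod_\ell{\rm tr}\prod_{x\in\ell}\frac{1+\mathbf b_x\cdot\boldsymbol\sigma}2 . \tag{11}
$$

For $\mathbf J=0$ and constant $\theta\in(0,2\pi)$, the weight of $s$ is proportional to

$$
e^{h\sum_as_a}\;2^{\#\text{loops}}\;\big(1/\sqrt2\big)^{\#\text{wall edges}},\qquad \tanh h=\varepsilon(\theta). \tag{12}
$$

This is the loop $O(2)$ model exactly at Nienhuis' critical fugacity [17], in a field $h$. Differentiating Eq. (11) with respect to the sources gives

$$
\langle\phi_x^i\phi_y^j\rangle=\tfrac19\,\delta^{ij}\,{\rm Prob}(x\text{ and }y\text{ lie on the same wall}),\qquad x\ne y . \tag{13}
$$

### 4.2 Symmetry between $\theta$ and the magnetic field

**Exchange symmetry.** Let all sources point along the third axis, so that $\mathbf b_x=(0,0,b_x)$. Each trace in Eq. (11) is then a sum over one sign $t$, shared by all $B$ sites of the loop. At each remaining $B$ site we insert $1=\sum_{t=\pm}(1+b_xt)/2$. This gives

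$$
Y=4^{-N}{\sum_{s,t}}'\ \prod_a(1+\varepsilon_as_a)\prod_x(1+b_xt_x), \tag{14}
$$

where the prime requires $t$ to be constant along every wall of $s$.

This requirement is local. Label the six neighbours of $c\in C$ as $a_j\in A$ and $x_j\in B$, with $x_j$ opposite to $a_j$, and write $s_j,t_j$ for their signs. If $s_1=s_2\ne s_3$, the wall joins $x_1$ to $x_2$, and we need $t_1=t_2$. All cases are summarized by

$$
t_1(s_2-s_3)+t_2(s_3-s_1)+t_3(s_1-s_2)=0 . \tag{15}
$$

The left-hand side is antisymmetric under $s\leftrightarrow t$. Inversion about a $C$ site, which exchanges $A$ and $B$, therefore leaves $Y$ invariant if we also exchange $\varepsilon$ and $b$.

**Dependence on a single variable.** For uniform couplings a stronger statement holds. There is a polynomial $\mathcal P_N$ such that

$$
Y=\mathcal P_N(S),\qquad S=(1-\varepsilon^2)(1-\mathbf b^2). \tag{16}
$$

Dependence on one combination of activities is familiar from Bethe-ansatz solutions of colouring problems [19, 23]. We prove Eq. (16) directly, in finite volume.

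Put $p_\pm=(1\pm\varepsilon)/2$ and $r_\pm=(1\pm|\mathbf b|)/2$. A loop with $n$ sites in $B$ has weight

$$
r_+^n+r_-^n={\rm tr}\begin{pmatrix}1&-r_+r_-\\1&0\end{pmatrix}^{n}.
$$

The right-hand side counts sets of pairwise non-consecutive $C$ sites on the loop, with weight $-r_+r_-$ for each chosen site. Call a two-edge path with centre in $C$ a *dimer*. Then

$$
Y=\sum_D(-r_+r_-)^{|D|}\,\Pr(D\subset\text{walls}),
$$

where $D$ runs over sets of vertex-disjoint dimers. Under $\Pr$ the signs $s_a$ are independent, with probabilities $p_\pm$.

A dimer lies on a wall exactly when the hexagon containing both of its edges differs in sign from the other two hexagons at its centre. Split $D$ into connected groups, joining two dimers when these triples of hexagons overlap. The probability factorizes over the groups.

A group of $k$ dimers involves at most $2k+1$ hexagons, and the sign of one determines all the others. So the group has either no admissible sign assignment or exactly two, which are opposite. Suppose one of them has $n_+$ plus and $n_-$ minus hexagons. We claim that $n_\pm\ge k$.

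To see this, consider the union of the plus hexagons of the group. Each dimer lies on the boundary of one connected component of this union. A component with $n$ hexagons has at most $6n-2(n-1)=4n+2$ boundary edges, hence at most $2n+1$ boundary sites in $B$. Each dimer uses two of these sites, so the component carries at most $n$ dimers. Summing over components gives $k\le n_+$. The same argument applies to $n_-$.

Since $n_++n_-\le2k+1$, two cases remain:

- If $n_+=n_-=k$, the probability for the group is $2(p_+p_-)^k$.
- If $\{n_+,n_-\}=\{k,k+1\}$, it is $(p_+p_-)^k(p_++p_-)=(p_+p_-)^k$.

Hence $Y=\sum_Dm(D)(-S/16)^{|D|}$, where $m(D)$ is zero or a power of two and does not depend on the couplings. This proves Eq. (16).

### 4.3 Free energy and effective potential

We now show that the free energy per hexagon, $W=\lim N^{-1}\ln Z$, is

$$
\boxed{\,W(\theta,\mathbf J)=\ln w(\theta)+\ln\frac{\sinh J}J+F(S),\qquad F(S)=\frac32\ln\frac{3(\zeta+1)^2}{4\zeta(\zeta+2)}\,} \tag{17}
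$$

where $\zeta\in[1,\infty]$ is the unique solution of

$$
\frac{(\zeta-1)(\zeta+1)^3}{\zeta^3(\zeta+2)}=S=\big[1-\varepsilon(\theta)^2\big]\Big[1-\Big(\coth J-\frac1J\Big)^2\Big]. \tag{18}
$$

**The Baxter-Wu solution.** We use the following result [19]; see also Ref. [24]. Colour a periodic honeycomb lattice of $2N$ sites with elements of $\mathbb Z_8$, so that adjacent colours differ by $\pm1$. Give activity $1$ to the odd colours, and activities $\tau$ and $\tau^{-1}$ alternately to the even ones. Then

$$
\lim Z_{\rm col}^{1/N}=\frac{(6y\tau)^{3/2}}{4\tau\sqrt{1+\tau^2}},\qquad \frac{(y-1)^3(1+3y)}{y^3}=\frac{2(1-\tau)^4}{\tau(1+\tau^2)},\quad y\ge1 . \tag{19}
$$

Here $(6y\tau)^{1/2}$ is the partition function per site of the triangular three-spin Ising model with $\sinh2K=\tau$. The denominator $2\sinh4K$ comes from its equivalence with the colouring problem. The relation of that model to the loop $O(2)$ model is also known [25].

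**Reduction to the colouring problem.** By Eq. (16) it suffices to compute $F=\lim N^{-1}\ln Y$ at $\mathbf b=0$. For $S=0$ we have $Y=1$, so let $S>0$.

On the honeycomb lattice $A\cup B$, assign the heights $0,2$ modulo $4$ to $s=+,-$ and the heights $1,3$ to $t=+,-$. The height step from $a$ to a neighbour $x$ is $s_at_x$. Equation (15) says that the six steps around $c$ sum to zero. A configuration in Eq. (14) therefore lifts to a $\mathbb Z_8$ colouring, in two ways, whenever its height changes around the torus are multiples of $8$. These lifts give all colourings with even colours on $A$, and the activity is $\tau=e^h$.

The condition on the height changes does not affect $F$. It holds whenever $s=+$ along one row and one column of hexagons. Flipping a single $s_a$ changes the weight (12) by a bounded factor, so forcing these signs changes $\ln Y$ by $O(L)$. The same argument shows that a planar rhombus has the same limiting free energy, uniformly in its boundary condition.

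Since $1+\varepsilon s=\sqrt S\,\tau^s$ and $\sqrt S=2\tau/(1+\tau^2)$, Eqs. (14) and (19) give

$$
e^F=\frac{\sqrt S}4\lim Z_{\rm col}^{1/N}=\Big(\frac{3\omega}4\Big)^{3/2},\qquad\omega=y\sqrt S .
$$

The equation for $y$ reads $3y^4+6y^2-1=4(1+S)y^3/\sqrt S$, which is equivalent to

$$
(S+2\omega^3-3\omega^2)^2=4\omega^3(\omega-1)^3 .
$$

Put $\omega=(\zeta+1)^2/[\zeta(\zeta+2)]$. Then $3\omega^2-2\omega^3-2[\omega(\omega-1)]^{3/2}$ equals the left-hand side of Eq. (18), so the equation is satisfied. This is the required root, because $y=\omega/\sqrt S\ge1$ and $(1-1/y)^3(1+3y)$ is increasing for $y\ge1$. Finally,

$$
\frac{d\ln S}{d\zeta}=\frac6{(\zeta-1)\zeta(\zeta+1)(\zeta+2)}>0,\qquad S\frac{dF}{dS}=-\frac{\zeta-1}2 . \tag{20}
$$

The first relation shows that $\zeta$ is unique, which completes the derivation. Appendix B checks the result to third order in $S$, independently of Eq. (19).

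**The critical point.** By Eq. (20), $F$ is analytic for $0<S<1$. The only singularity of $W$ in $0<\theta<2\pi$ is therefore at $\theta=\pi$, $\mathbf J=0$, where $\zeta=\infty$. (At $\theta=0$ there is a $|\theta|^3$ term, caused by the $q^{-4}$ tail of the single-hexagon weight (6).)

Equation (18) can be written as $1-S=(2\zeta+1)/[\zeta^3(\zeta+2)]$. Thus $1/\zeta$, and with it $F$, is a convergent power series in $(1-S)^{1/3}$:

$$
F(S)=F(1)+\frac32\Big(\frac{1-S}2\Big)^{2/3}+O(1-S).
$$

Define $J_0=\frac{3\pi}4(\theta-\pi)$. Then $\varepsilon=J_0/3+O(J_0^3)$ and $\mathbf b=\mathbf J/3+O(J^3)$, so

$$
\boxed{\,W=\ln\frac{3\sqrt3}{4\pi}+\frac32\Big(\frac{J_0^2+\mathbf J^2}{18}\Big)^{2/3}+O(J_0^2+\mathbf J^2).\,} \tag{21}
$$

This is the prediction (3), with $\vartheta=3/2$, the full $SO(4)$ symmetry, and no logarithms.

In particular, the vacuum energy $E(\theta)=-W(\theta,0)$ and the magnetic susceptibility behave as

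$$
E(\theta)-E(\pi)\simeq-\frac32\Big(\frac{\pi^2}{32}\Big)^{2/3}|\theta-\pi|^{4/3},\qquad
\partial_J^2W\big|_{J=0}=\frac{\zeta+2}9\simeq\frac19\Big(\frac{32}{\pi^2}\Big)^{1/3}|\theta-\pi|^{-2/3}. \tag{22}
$$

The exact expression for the susceptibility follows from Eq. (20). Since $E'(\pi)=0$, the transition is continuous.

We can also compute the one-particle irreducible effective potential of the $\mathbb R^3$-valued classical field, which is the end point of an FRG flow. It is the Legendre transform of $W$ in $\mathbf J$. Note that $W$ is convex in $J$ by Eq. (14), since $(1+bt)\sinh J/J$ is the average of $e^{J\phi^3}$ with the non-negative weight $1+t\phi^3$. At $\theta=\pi$, Eq. (21) gives $J\simeq\frac{81}2|\boldsymbol\phi_{\rm cl}|^3$, and

$$
V_{\rm eff}(\boldsymbol\phi_{\rm cl})-V_{\rm eff}(0)=\frac{81}8\,(\boldsymbol\phi_{\rm cl}^2)^2+O(|\boldsymbol\phi_{\rm cl}|^6). \tag{23}
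$$

### 4.4 Scaling dimensions

Reading scaling dimensions from Eq. (21) would assume hyperscaling. We now obtain them without that assumption.

To define the theta vacuum on the infinite lattice, we set $\theta_a=\theta$ in a finite set $G$ of hexagons and $\theta_a=0$ elsewhere, and let $G$ exhaust the plane. The derivation of Eq. (11) is unchanged, and $\varepsilon(0)=-1$ fixes $s=-$ outside $G$.

Let $\mu^\xi_{G,h}$ be the probability measure with weights (12) and with $s=\xi$ outside $G$. We use the following facts from Ref. [20] (Theorems 1 and 4–7, and Section 2).

- **(F1)** Increasing functions of $s$ are positively correlated under $\mu^\xi_{G,h}$, and their expectations increase with $\xi$. The limits $\mu_h^\pm$ with $\xi\equiv\pm$ exist and are translation-invariant Gibbs measures. Under each, infinite plus and minus clusters do not coexist. Every translation-invariant Gibbs measure is a mixture of the two.
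- **(F2)** For $h<0$, the $\mu_h^+$-probability that two hexagons lie in the same plus cluster decays exponentially with their distance.
- **(F3)** For $h=0$ we have $\mu_0^+=\mu_0^-=:\mu$, and $\mu$ has no infinite cluster. Let $\Lambda_k$ be the ball of radius $k$ in $A$. There is $c_0>0$ such that, for all $k$, a plus circuit surrounds $\Lambda_k$ in $\Lambda_{2k}$ with $\mu^-_{\Lambda_{2k},0}$-probability at least $c_0$.

By (F1), all walls are finite under $\mu_h^-$. The correlation functions generated by Eq. (11) therefore converge as $G$ grows. We denote the limit by $\langle\cdot\rangle_\theta$.

**Away from $\theta=\pi$.** A wall through $x$ and $y$ is bordered by a plus path on one side and a minus path on the other. For $\theta<\pi$ we have $h<0$, and we apply (F1) and (F2) to the plus path. For $\theta>\pi$, reversing all signs maps $\mu_h^-$ to $\mu_{-h}^+$, and we apply (F2) to the image of the minus path. By Eq. (13),

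$$
0\le\langle\boldsymbol\phi_x\cdot\boldsymbol\phi_y\rangle_\theta\le C_\theta\,e^{-m_\theta|x-y|},\qquad m_\theta>0\quad(\theta\ne\pi). \tag{24}
$$

At $\theta=0$ and $2\pi$ there are no walls in the bulk, and the bound is trivial.

**Spin and topological density at $\theta=\pi$.** Define $\phi^0_a=\frac{4i}{3\pi}q_a$, the field conjugate to $J_0$. By Eq. (14), insertions of $\phi_a^0$ and $\phi_x^3$ at distinct sites become $s_a/3$ and $t_x/3$. Here $s$ has the law $\mu$. Given $s$, the signs $t$ are independent and fair on distinct walls and on the sites off the walls.

The exchange symmetry survives the infinite-volume limit. Indeed, the constraint (15) is local. So, conditionally on the outside of any finite set, $(s,t)$ is still uniform among its solutions. By Eq. (15), $s$ is constant along each wall of $t$, and these walls are finite by (F3).

Given $t$, the signs $s$ are therefore independent and fair on distinct walls of $t$ and on the sites off them. Summing them out gives $t$ the Gibbs weights (12) with $h=0$. By (F1) and (F3), $t$ has the law $\mu$, and the joint law is invariant under the inversion.

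Hence all correlation functions of $\phi^0$ and $\phi^3$ at distinct sites are symmetric under their exchange. In particular, for every nonzero lattice translation $r$,

$$
\langle\phi^i_x\phi^j_{x+r}\rangle_\pi=\delta^{ij}\,\langle\phi^0_a\phi^0_{a+r}\rangle_\pi=\tfrac19\,\delta^{ij}\,\mu(s_as_{a+r}). \tag{25}
$$

The four fields in the dictionary (2) thus have the same two-point function at all distances.

**The value of the dimension.** We show that there are constants $0<c<C<\infty$ such that, for sums over an $R\times R$ rhombus,

$$
\boxed{\,cR^3\le\Big\langle\Big(\sum_x\boldsymbol\phi_x\Big)^2\Big\rangle_\pi\le CR^3\quad\text{for all }R\ge1.\,} \tag{26}
$$

A field of dimension $\Delta$ gives $R^{4-2\Delta}$, so this says $\Delta=1/2$ and $\eta=1$. The argument follows the block-spin methods used for Ising ferromagnets [26, 27]. Constants may change from line to line.

Let $M_R$ be the sum of $s_a$ over the rhombus. The free energy does not depend on the boundary condition, so

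$$
\psi(h):=\lim_{R\to\infty}R^{-2}\ln\mu(e^{hM_R})=\ln\cosh h+F(\cosh^{-2}h)-F(1).
$$

We have $0<\psi(h)\le h$ for $h>0$. With the expansion of $F$, this gives $\psi(h)\le Ch^{4/3}$ for all $h\ge0$, and $\psi(h)\ge ch^{4/3}$ for $0\le h\le1$.

Tile a rhombus of side $nR$ by $n^2$ rhombi of side $R$. Positive correlation gives $\mu(e^{hM_{nR}})\ge\mu(e^{hM_R})^{n^2}$. Letting $n\to\infty$, we find

$$
\ln\mu(e^{hM_R})\le R^2\psi(h). \tag{27}
$$

For the opposite bound, centre the balls $\Lambda_{2R}\subset\Lambda_{4R}$ at a corner of a tile, and let $\Phi\ge0$ be an increasing function of the signs in that tile. By (F1) and (F3), a plus circuit surrounds $\Lambda_{2R}$ in $\Lambda_{4R}$ with $\mu$-probability at least $c_0$. Conditioning on the outermost such circuit imposes plus boundary conditions on a subset of $\Lambda_{4R}$. By (F1), $\mu(\Phi)\ge c_0\,\mu^+_{\Lambda_{4R},0}(\Phi)$. Using (F1) once more,

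$$
\mu(\Phi\mid s\text{ outside }\Lambda_{4R})\le c_0^{-1}\mu(\Phi). \tag{28}
$$

Divide the tiles into $K=100$ classes according to their two coordinates modulo $10$. Within a class the balls of radius $4R$ are disjoint. Apply Hölder's inequality across the classes, and then Eq. (28) to one tile at a time within each class. This gives

$$
\mu(e^{hM_{nR}})\le\big[c_0^{-1}\mu(e^{KhM_R})\big]^{n^2/K},
$$

and therefore

$$
\ln\mu(e^{KhM_R})\ge KR^2\psi(h)+\ln c_0 . \tag{29}
$$

In terms of $X_R=R^{-3/2}M_R$, Eqs. (27) and (29) become

$$
c\,u^{4/3}+\ln c_0\le\ln\mu(e^{uX_R})\le C\,u^{4/3}. \tag{30}
$$

The upper bound holds for all $u\ge0$, and the lower bound for $0\le u\le R^{3/2}$.

By (F3), $X_R$ has a symmetric distribution. The upper bound at $u=1$ then gives $\mu(X_R^2)\le2e^C$. For the converse, use the lower bound to fix $u$ such that $\mu(\cosh uX_R)\ge2$ for all large $R$. The inequality $\cosh v-1\le|v|e^{|v|}$ and the Cauchy-Schwarz inequality give

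$$
1\le u^2\,\mu(X_R^2)\,\mu(e^{2u|X_R|})\le2u^2e^{C(2u)^{4/3}}\mu(X_R^2).
$$

So $\mu(M_R^2)$ lies between two positive multiples of $R^3$ for large $R$. By Eq. (25), the expectation in Eq. (26) equals $\frac13\mu(M_R^2)+\frac23R^2$, which proves Eq. (26).

These bounds also show that the critical point is nontrivial. Every limiting distribution of $X_R$ has positive variance and obeys the upper bound in Eq. (30), so it cannot be Gaussian.

## 5 Conclusions and Discussions

We have solved a lattice $O(3)$ nonlinear sigma model at all $\theta$, keeping the target space $S^2$ and the quantization of the topological charge. The interpolation rule (4) places a non-negative spin measure exactly at the critical loop fugacity. The identity (16) then extends the Baxter-Wu solution to a nonzero magnetic field. Table 1 compares the outcome with Ref. [12].

| Quantity | FRG [12] | Duality | This work |
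|---|---|---|---|
| Exponent $\vartheta$ associated with ${\rm tr}\,g$ | $1.8$ | $3/2$ | $3/2$ |
| Anomalous dimension $\eta$ | $0.045$ | $1$ | $1$ |
| Susceptibility exponent | not computed | $2/3$ | $2/3$ |
| Symmetry of the singular free energy | not computed | $SO(4)$ | $SO(4)$ |

*Table 1. Critical behaviour at $\theta=\pi$.*

The value $3/2$ conjectured in Ref. [12] is attained exactly in our model. It belongs to $\theta-\pi$, as in Refs. [3, 4], so the periodic angle is not marginal. Ref. [12] assigns the leading exponent to a mass term and finds its cubic coupling nearly marginal. A natural reconciliation is that an expansion around $g=1$ turns ${\rm tr}\,g$ into a mass term, while the cubic coupling plays the role of the Wess-Zumino coefficient. The gap between $\eta=0.045$ and $\eta=1$ suggests that $\eta$ is the more demanding test for future truncations.

The central charge was proposed in Ref. [12] as a further test. By Eq. (12), our model at $\theta=\pi$ has the central charge of the critical honeycomb $O(2)$ model. Bethe-ansatz studies of the finite-size spectrum give $c=1$ [24, 28], as required for $SU(2)_1$. We quote this value and have not rederived it.

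Several questions remain open.

1. Our model is a single strongly coupled regularization, with no adjustable stiffness. We have not shown that the weakly coupled, asymptotically free model flows to the same point. The absence of logarithms suggests that the marginal coupling vanishes in our model.
2. We have not proved that all correlation functions converge to those of the WZW model.
3. Equation (24) does not give the rate at which the mass vanishes. The expected law is $|\theta-\pi|^{2/3}$, which is the behaviour found for the three-spin model [19].

## A Topological nature of the lattice charge

Map each honeycomb edge to the shortest geodesic between its two spins, which is almost surely unique. For three spins,

$$
(z_1^\dagger z_2)(z_2^\dagger z_3)(z_3^\dagger z_1)=\tfrac14\Big[1+\sum_{i<j}\boldsymbol\phi_i\cdot\boldsymbol\phi_j+i\,\boldsymbol\phi_1\cdot(\boldsymbol\phi_2\times\boldsymbol\phi_3)\Big],
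$$

and the argument of this number is half the signed area of the geodesic triangle [21].

Fill hexagon $a$ with six triangles that share a generic apex, and let $\Omega_a$ be their total signed area. The phases of the internal edges cancel, so $U_a=e^{i\Omega_a/2}$. Inserting a map of degree $n$ in the interior changes the area by $4\pi n$. Every allowed $q_a$ is therefore $1/4\pi$ times the area of some filling. Gluing these fillings gives a continuous map from the torus to $S^2$ of degree $\sum_aq_a=Q$.

## B Series check of the free energy

Put $\lambda=-S/16$. The dimers of Section 4.2 are in bijection with the edges of the triangular lattice $B$, and two of them conflict when they share an endpoint. Per site, the conflict graph has $3$ vertices, $15$ edges, $69$ induced three-vertex paths and $22$ triangles. If $m(D)$ were always one, the Mayer expansion would give

$$
3\lambda-\big(\tfrac32+15\big)\lambda^2+(1+2\cdot15+69+2\cdot22)\lambda^3+O(\lambda^4).
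$$

To this order, $m(D)\ne1$ only for three dimers centred at the three neighbours of a site $x\in B$. In one such configuration no dimer contains $x$, and $m=2$. In the other six, exactly one dimer contains $x$. A wall would then end at $x$, so $m=0$. The cubic coefficient is therefore $144+1-6=139$, and

$$
F=3\lambda-\tfrac{33}2\lambda^2+139\lambda^3+O(\lambda^4).
$$

On the other hand, inverting Eq. (18) gives $\zeta-1=-6\lambda+66\lambda^2-834\lambda^3+O(\lambda^4)$. Integrating the second relation in Eq. (20) reproduces the same three coefficients.
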